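\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tG}{\widetilde G}
\newcommand{\bG}{\overline G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
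\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title{On Products of Two Large Conjugacy Classes\\ in Finite Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shalev conjectured that in a finite simple group $G$, the square of any conjugacy class of size at least $|G|^{1-\epsilon}$ contains $G\setminus\{1\}$. This was recently proved for alternating groups and disproved for classical groups, where a substitute was known only for $\PSL_n(2)$. We prove a corrected form for all finite classical groups, over all fields, and for any two such classes $S,T$. For a scalar $\lambda$, let $d_\lambda$ be the rank distance between $S$ and $\lambda T^{-1}$. The product $ST$ contains no $x$ with $\rank(x-\lambda)<d_\lambda$. We show that it contains every $x$ with $\rank(x-\lambda)\geq(1+\eta)d_\lambda+3$ for all $\lambda$, where $\eta\to0$ as $\epsilon\to0$, and that the factor $1+\eta$ cannot be removed. We deduce that a large class satisfies Shalev's conjecture if and only if its square contains the elements of support $1$ and $2$. We also determine the classical groups in which $SS^{-1}$ always covers everything outside a bounded support. In particular, the conjecture holds for all large real classes of $\Omega^\pm_{2m}(2^f)$ in large rank.
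\end{abstract}

\section{Introduction}

Call a conjugacy class $S$ of a finite group $G$ \emph{$\epsilon$-large} if $|S|\geq|G|^{1-\epsilon}$. By Thompson's conjecture, now a theorem \cite{LT25,LWZ26}, each finite nonabelian simple group is the square of one of its classes. Shalev \cite[Conjecture~10.3]{Sha09} proposed a quantitative version with two parts. Its growth part was proved in \cite{GPSS13}. Its covering part asserts that, for some absolute $\epsilon>0$,
\begin{equation}\label{eq:shalev}
 S^2\supseteq G\setminus\{1\}\qquad\text{for every $\epsilon$-large class }S.
\end{equation}
Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS26} proved \eqref{eq:shalev} for alternating groups. Groups of Lie type of bounded rank have no $\epsilon$-large classes when $\epsilon$ is small. This leaves the classical groups of large rank.

From now on $G$ is $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Omega_n^\pm(q)$, where odd $n$ is allowed in the last case if $q$ is odd. Let $\tG$ be the corresponding group $\GL_n(q)$, $\GU_n(q)$, $\Sp_n(q)$ or $\mathrm O_n^\pm(q)$. Let $Z$ be the group of scalars in $\tG$, and put $\bG=G/(G\cap Z)$. The \emph{support} of $x\in\tG$ is
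\[
 \supp(x)=\min_{\lambda\in\overline\F_q}\rank(x-\lambda),
\]
and it is well defined on $\bG$. If $\supp(x)<n/2$, the minimizing $\lambda$ is unique, and hence lies in $Z$.

\paragraph{Earlier results for classical groups.}
Sheinfeld \cite{She26} showed that \eqref{eq:shalev} is false: in $\PSL_n(2)$, the square of a large class can miss all elements up to a support linear in $n$. He proved that $SS^{-1}$ nevertheless contains every element of support different from $1$, for each large class $S$ of $\PSL_n(2)$. He also showed that this substitute fails in $\PSL_n(8)$ when $7\nmid n$.

Other covering results that reach targets of small support concern special classes. These include certain cyclic classes \cite{Lev94,She26} and regular semisimple classes whose characteristic polynomial has boundedly many irreducible factors \cite{LTT23,LT24}. So the following was open even for $\PSL_n(2)$.

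\begin{question}\label{q:main}
Which elements lie in the product of two large conjugacy classes of a finite classical group? For which large classes does \eqref{eq:shalev} hold?
\end{question}

\paragraph{The rank obstruction is essentially the only one.}
For classes $S,T$ of $G$ and $\lambda\in Z$, define the rank distance
\[
 d_\lambda(S,T)=\min\{\rank(a-\lambda b^{-1}):a\in S,\ b\in T\}.
\]
Since $ab-\lambda=(a-\lambda b^{-1})b$, the product $ST$ misses every $x$ with $\rank(x-\lambda)<d_\lambda(S,T)$. Our main result says that it misses almost nothing else. Put $c_G=3$ if $G$ is symplectic and $q$ is odd, and $c_G=2$ otherwise.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there are $\epsilon>0$ and $N\in\mathbb N$ with the following property. Let $n\geq N$, let $q$ be any prime power, and let $S,T$ be $\epsilon$-large classes of $G$. Suppose that $x\in G$ satisfies
\[
 \rank(x-\lambda)\geq\lfloor(1+\eta)\,d_\lambda(S,T)\rfloor+c_G
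\]
for every $\lambda\in Z$ with $\rank(x-\lambda)<n/2$. Then $x\in ST$.
\end{theorem}

For linear groups the distances can be read off from Jordan forms. Let $D_\lambda$ be the largest difference, over all eigenvalues $\mu$ and all $j\geq1$, between the numbers of Jordan $\mu$-blocks of size at least $j$ in $a\in S$ and in $\lambda b^{-1}\in\lambda T^{-1}$. By the interlacing theorem of Silva and Zaballa \cite{Sil88,Zab91}, $D_\lambda$ is the rank distance between the two similarity classes. Thus $d_\lambda\geq D_\lambda$ in every type. In $\SL_n(q)$ we have $d_\lambda=D_\lambda$ if $S$ or $T$ is a full similarity class. We always have $d_\lambda\leq D_\lambda+2$ there, because the determinant of a conjugating matrix can be corrected by a rank-one modification.

\paragraph{When Shalev's conjecture holds.}
The second part of Question~\ref{q:main} is decided by the elements of smallest support.

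\begin{theorem}\label{thm:local}
There are $\epsilon>0$ and $N\in\mathbb N$ such that, for $n\geq N$ and any two $\epsilon$-large classes $S,T$ of $\bG$, we have $ST\supseteq\bG\setminus\{1\}$ if and only if $ST$ contains all elements of support $1$ and $2$.
\end{theorem}

\paragraph{Difference products.}
We also find exactly how far Sheinfeld's theorem extends. The condition $Z\leq G$ holds in the following cases: $\SL_n(q)$ with $q-1\mid n$; $\SU_n(q)$ with $q+1\mid n$; all symplectic groups; and $\Omega^\pm_n(q)$ with $n$ even and either $q$ even or $q^{n/2}\equiv\pm1\pmod4$, with matching signs.

\begin{theorem}\label{thm:difference}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $\epsilon>0$ and $N\in\mathbb N$ such that, if $n\geq N$ and $Z\leq G$, every $\epsilon$-large class $S$ of $\bG$ satisfies
\[
 \{x\in\bG:\supp(x)\geq c_G\}\subseteq SS^{-1}.
\]
If moreover $G$ is orthogonal, then $SS^{-1}=\bG$.
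\item If $Z\not\leq G$, $0<\epsilon<1$, and $n$ is large in terms of $\epsilon$, then $\bG$ has an $\epsilon$-large class $S$ such that $SS^{-1}$ misses an element of support at least $\epsilon n/10$.
\end{enumerate}
\end{theorem}

The case $G=\SL_n(2)$ of (a) is the main theorem of \cite{She26}. In the orthogonal groups of (a), every large real class has square $\bG$. The same follows for every inverse-closed normal subset of size at least $|\bG|^{1-\epsilon/2}$, since $\bG$ has only $O(q^n)$ classes \cite{FG12}. So Pyber's conjecture \cite[Problem~20.74(a)]{Kou}, disproved for $\PSL_n(5)$ in \cite{She26}, holds in a strong form for these groups in large rank.

\paragraph{The error terms are necessary.}
The constant $2$ cannot be lowered, because $SS^{-1}$ contains no transvection when $S$ has irreducible characteristic polynomial. This is a lemma of Uhlig; see \cite[Section~1]{She26}. The other two error terms come from further obstructions.

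\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $k\geq2$ and $n=kd$. Then $G=\SL_n(q)$ has classes $S,T$ of size at least $|G|q^{-n^2/k}$, with $d_1(S,T)\leq d$, such that $ST$ contains no semisimple $x$ with $\rank(x-1)<\frac{k}{k-1}d$.
\item Let $q$ be odd, $\epsilon>0$, and $n$ large and even. Then $\PSp_n(q)$ has an $\epsilon$-large class $S$ such that $SS^{-1}$ misses an element of support $2$.
\end{enumerate}
\end{theorem}

By (a), Theorem~\ref{thm:main} fails for $\eta=0$ whatever constant replaces $c_G$. We do not classify the elements of $ST$ in the remaining window above $d_\lambda$. Outside the linear type, we do not give a formula for $d_\lambda$ in terms of Jordan forms.

\paragraph{Proof strategy for the main theorem.}
As in \cite{LT24,She26}, targets whose support is a fixed fraction of $n$ are covered by known character bounds. The new part is the treatment of smaller targets. It uses no characters and no classification of conjugacy classes. We start from a product $ab$ at the minimal distance $d$ from a scalar, and deform it in three steps.

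\begin{enumerate}[leftmargin=2.5em,label=\textbf{\arabic*.}]
\item \emph{From products to power series.} We encode $ab$ by a $d\times d$ matrix $F$ of power series. Its constant term is the Wall form of $ab$, and its other terms record the action of $a$. Replacing $F$ by $P^*FP$, with $P$ invertible over Laurent polynomials, changes the product but only conjugates $b$.
\item \emph{A free parameter.} An element with small eigenspaces acts like a shift on suitable vectors. Such vectors let us add $2m$ rows and columns to $F$, containing an arbitrary $m\times m$ series $\Gamma$.
\item \emph{Approximation.} We choose $\Gamma$ and $P$ so that the new constant term is any prescribed matrix of the right determinant. The degree of $P$ depends only on $d/m$, so $m$ may be a small fraction of $d$.
\end{enumerate}

The constant term in Step 1 goes back to Wall \cite{Wal59,Wal63}, and $F$ is a transfer function in the sense of linear systems theory. Steps 1 and 2 are analogous to the moves on Seifert matrices in knot theory \cite{Tro73}. Step 3 was suggested by the equidistribution of expanding horospheres, but its proof is elementary.

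\section{Background and notation}

\subsection{Classical groups}

We treat the four types together. Let $K$ be one of the following rings with involution $c\mapsto\bar c$:
\begin{itemize}
\item $\F_q\times\F_q$ with the swap, in the linear case;
\item $\F_{q^2}$ with $\bar c=c^q$, in the unitary case;
\item $\F_q$ with $\bar c=c$, in the symplectic and orthogonal cases.
\end{itemize}
Put $\delta=-1$ in the orthogonal case and $\delta=1$ otherwise. Then $\tG$ is the isometry group of $V=K^n$ with a nondegenerate sesquilinear form, linear in the second variable, such that $\langle v,u\rangle=-\delta\overline{\langle u,v\rangle}$. In the symplectic case the form is alternating. In the orthogonal case it is the polar form of a quadratic form $Q$ preserved by $\tG$. Conditions involving $Q$ are to be ignored in the other cases.

In the linear case $V$ is the sum of the natural module and its dual, and linear algebra over $K$ is done componentwise. Ranks and eigenspaces of group elements always refer to the natural module. We put $e(a)=n-\supp(a)$, the largest dimension of an eigenspace of $a$.

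A \emph{norm} is an element $c\bar c$ with $c\in K^\times$. All elements of $\F_q^\times$ are norms in the linear and unitary cases, and also when $q$ is even. Identity matrices are written $1$, and $\omega^*$ is the conjugate transpose of $\omega$. For $U\colon K^s\to V$, define $U^*\colon V\to K^s$ by $\xi^*U^*v=\langle U\xi,v\rangle$.

\subsection{Character bounds and eigenspaces}

\begin{theorem}\label{thm:characters}
The following hold for large $n$, uniformly in $q$ and in the type of $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite[Theorem~5.5]{LT24}} There is an absolute $\sigma>0$ such that $|\chi(x)|\leq\chi(1)^{1-\sigma\supp(x)/n}$ for all $x\in G$ and $\chi\in\Irr(G)$.
\item \textup{\cite[Theorem~1.3]{GLT24}} For every $\beta>0$ there is $\epsilon>0$ such that $|C_G(a)|\leq|G|^\epsilon$ implies $|\chi(a)|\leq\chi(1)^\beta$ for all $\chi\in\Irr(G)$.
\item \textup{\cite[Theorem~1.2]{LS05}} For fixed $\beta>0$, $\sum_{\chi\neq1}\chi(1)^{-\beta}\to0$ as $n\to\infty$.
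\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:eigenspace}
For every $\alpha>0$ there is $\epsilon>0$ such that, for large $n$, every element $a$ of an $\epsilon$-large class of $G$ has $e(a)\leq\alpha n$.
\end{lemma}

\begin{proof}
Put $j=\lfloor e(a)/4\rfloor$. We claim that the centralizer of $a$ in the ambient algebraic group has dimension at least $j^2$. This is clear in $\GL_n$. In the symplectic and orthogonal cases, work over $\overline\F_q$ and let $\mu$ have an eigenspace of dimension $e(a)$. Then so does $\mu^{-1}$. Choose $j$-dimensional subspaces $Z_1,Z_2$ of these eigenspaces whose sum is direct and totally singular. The isometries
\[
 v\longmapsto v+z_1\langle z_2,v\rangle+\delta z_2\langle z_1,v\rangle\qquad(z_i\in Z_i)
\]
commute with $a$ and generate a group of dimension $j^2$, which proves the claim.

A connected linear algebraic group over $\F_q$ of dimension $D$ and rank at most $n$ has at least $q^{D-n}$ rational points. Therefore
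\[
 q^{j^2-n}\leq|C_{\tG}(a)|\leq|\tG:G|\,|G|^\epsilon\leq q^{2+\epsilon n^2}.\qedhere
\]
\end{proof}

\subsection{Wall pairs}

\begin{definition}
A \emph{Wall pair} of size $s\geq0$ consists of a linear map $U\colon K^s\to V$ and a matrix $\omega\in\GL_s(K)$ such that
\[
 \omega-\delta\omega^*=U^*U,\qquad \xi^*\omega\xi=Q(U\xi)\quad(\xi\in K^s).
\]
We put $x(U,\omega)=1-U\omega^{-1}U^*$, and call the pair \emph{injective} if $U$ is injective.
\end{definition}

For injective pairs the next lemma is Wall's parametrization of isometries \cite{Wal59,Wal63}.

\begin{lemma}\label{lem:wall}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The element $x(U,\omega)$ lies in $\tG$ and does not depend on the basis of $K^s$. Moreover,
\[
 x(U_1,\omega_1)\,x(U_2,\omega_2)=x\left((U_1,U_2),\begin{pmatrix}\omega_1&U_1^*U_2\\0&\omega_2\end{pmatrix}\right).
\]
\item An element $x\in\tG$ comes from an injective pair of size $s$ if and only if $\rank(x-1)=s$. This pair is unique up to a change of basis.
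\item If $n\geq2s+2$, every $\omega\in\GL_s(K)$ occurs in an injective pair, and $\omega$ determines $x(U,\omega)$ for such pairs up to conjugacy in $G$.
\item Suppose that $G$ is not symplectic. Two Wall pairs give the same coset of $G$ in $\tG$ if and only if $\det\omega/\det\omega'$ is a norm and, in the orthogonal case, their sizes have the same parity.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by expanding the formulas. For (b), let $U$ be a basis of $\im(1-x)$. As $\ker(1-x)=\ker U^*$, we have $1-x=U\omega^{-1}U^*$ for a unique invertible $\omega$. The defining identities of a Wall pair then say that $x$ is an isometry. The converse is clear.

For (c), take dual bases $u,v\colon K^s\to V$ of two totally singular subspaces, so that $u^*v=1$, and put $U=u+v\omega$. By Witt's theorem, any two injective maps $U$ for the same $\omega$ differ by an element of $\tG$. Also, $\im U$ lies in a nondegenerate subspace of dimension at most $2s$. The isometry group of its complement centralizes $x(U,\omega)$ and maps onto $\tG/G$, so the conjugating element can be taken in $G$.

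In the linear and unitary cases, (d) follows from
\[
 \det x(U,\omega)=\det(1-\omega^{-1}U^*U)=\overline{\det\omega}/\det\omega.
\]
In the orthogonal case the coset is given by the Dickson invariant and the spinor norm. For an injective pair these are $s\bmod2$ and $\det\omega$ modulo squares \cite[Chapter~11]{Tay92}. For a general pair, adjoin a hyperbolic space $E\oplus E'$ to $V$ and add an isomorphism $K^s\to E$ to $U$. The pair becomes injective. The isometry changes by an element of the unipotent radical of the stabilizer of $E$, on which both invariants are trivial.
\end{proof}

\section{Wall pairs over Laurent polynomials}\label{sec:series}

Put $R=K[t,t^{-1}]$ and $\cO=K[[t]]$. For a matrix $P$ of Laurent polynomials or rational functions, $P^*$ is the conjugate transpose with $t$ replaced by $t^{-1}$. Rational functions are expanded at $t=0$, and $O(t^j)$ denotes a matrix with entries in $t^j\cO$. A matrix over $R$ has \emph{degree at most $N$} if all its exponents lie in $[-N,N]$.

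Fix $a\in\tG$, and let $t$ act on $V$ as $a$. For a Wall pair $(U,\omega)$, we extend $U$ to an $R$-linear map $R^s\to V$. The \emph{series} of the pair is
\[
 F=\omega+\sum_{i\geq1}(a^iU)^*U\,t^i\in\GL_s(\cO).
\]

\subsection{Change of basis}

\begin{lemma}\label{lem:basis}
Let $(U,\omega)$ be a Wall pair with series $F$. Let $P\in\GL_s(R)$ have entries in $K[t]$ and degree at most $N$, and suppose that $F'=P^*FP\in\GL_s(\cO)$. Then $(U',\omega')=(UP|_{K^s},F'(0))$ is a Wall pair with series $F'$, and
\[
 a^{-1}x(U',\omega')=h\cdot a^{-1}x(U,\omega)\cdot h^{-1}
\]
for an element $h\in\tG$ whose coset $hG$ depends only on $P$ and on $F$ modulo $t^N$.
\end{lemma}

\begin{proof}
For $\xi,\zeta\in R^s$, let $[\xi,\zeta]$ be the constant term of $\xi^*F\zeta$. This is a $t$-invariant sesquilinear form over $K$. Checking on monomials gives
\begin{equation}\label{eq:bracket}
 [\xi,\zeta]-\delta\overline{[\zeta,\xi]}=\langle U\xi,U\zeta\rangle,\qquad[\xi,\xi]=Q(U\xi).
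\end{equation}
Put $E=K^s$ and $E'=PE$. As $F'$ is a power series, $[E',t^iE']=0$ for $i\geq1$. With \eqref{eq:bracket}, this shows that $(U',\omega')$ is a Wall pair with series $F'$.

More generally, let $W\subset R^s$ be a finite $K$-submodule on which the bracket is nondegenerate. In the linear case this forces $W$ to be free. Restricting $U$ and the bracket to $W$ gives a Wall pair; write $x_W$ for its isometry. Then $x_{tW}=ax_Wa^{-1}$. By Lemma~\ref{lem:wall}(a),
\begin{equation}\label{eq:semiorth}
 x_{W_1\oplus W_2}=x_{W_1}x_{W_2}\qquad\text{if }[W_2,W_1]=0.
\end{equation}

Let $\Lambda_+=\bigoplus_{i\geq0}t^iE$ and $\Lambda_-=\bigoplus_{i<0}t^iE$, and put $\Lambda_\pm'=P\Lambda_\pm$. Since $\omega$ is invertible, inspection of the highest term of $\xi$ shows that
\[
 \Lambda_-=\{\xi:[\xi,\Lambda_+]=0\}.
\]
The same holds with primes. Thus $\Lambda_+'\subseteq\Lambda_+$ implies $\Lambda_-\subseteq\Lambda_-'$.

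Put $W=\Lambda_+\cap\Lambda_-'$, so that $\Lambda_+=\Lambda_+'\oplus W$. If $\xi\in W$ and $[\xi,W]=0$, then $[\xi,\Lambda_+]=0$, so $\xi\in\Lambda_-\cap\Lambda_+=0$. Hence the bracket is nondegenerate on $W$. Using first $t\Lambda_-'=E'\oplus\Lambda_-'$ and then $\Lambda_+=t\Lambda_+\oplus E$, we obtain
\[
 \Lambda_+\cap t\Lambda_-'=E'\oplus W=tW\oplus E,\qquad[W,E']=[E,tW]=0.
\]
Now \eqref{eq:semiorth} gives $x_{E'}x_W=ax_Wa^{-1}x_E$, which is the required identity with $h=x_W$. Finally, $W$ depends only on $P$, and its exponents lie in $[0,N-1]$. So its Gram matrix depends only on $P$ and on $F$ modulo $t^N$. Lemma~\ref{lem:wall}(d) completes the proof.
\end{proof}

\subsection{Vectors on which \texorpdfstring{$a$}{a} acts like a shift}

\begin{lemma}\label{lem:shift}
For every $N\geq1$ there is $C$ with the following property. Let $Y\subseteq V$ be spanned over $K$ by $r$ vectors, and suppose that $n\geq C(r+e(a))$. Then there are $u,v\in V$ with $Q(u)=Q(v)=0$ such that, for $|i|\leq N$,
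\[
 a^iu,\ a^iv\in Y^\perp,\qquad\langle a^iu,u\rangle=\langle a^iv,v\rangle=0,\qquad
 \langle a^iu,v\rangle=\begin{cases}1,&i=0,\\0,&i\neq0.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $Y'=\sum_{|i|\leq2N}a^iY$, and consider the conditions
\[
 u\in Y'^\perp,\qquad Q(u)=0,\qquad\langle a^iu,u\rangle=0\quad(|i|\leq2N).
\]
These are $O(N(r+1))$ homogeneous equations of degree at most two over $\F_q$. By Warning's second theorem \cite[Theorem~6.11]{LN97}, a consistent system over $\F_q$ with degree sum $D$ is satisfied by a proportion at least $q^{-D}$ of all vectors. Here this proportion is $q^{-O(N(r+1))}$.

If $0\neq p\in R$ has degree at most $2N$, the image of $p(a)$ has at least $q^{n-4Ne(a)}$ elements. So the proportion of $u$ with $p(a)u\in Y'$ for some such $p$ is at most $q^{-n+O(N(r+e(a)))}$. For large $C$, there is therefore a solution $u$ for which the vectors $a^iu$, $|i|\leq2N$, are independent modulo $Y'$.

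Choose $v_0\in Y'^\perp$ with $\langle u,v_0\rangle=1$ and $\langle a^iu,v_0\rangle=0$ for $0<|i|\leq2N$. Set
\[
 v=v_0-\sum_{j=0}^Nc_ja^{-j}u,\qquad\bar c_j=\langle a^jv_0,v_0\rangle\quad(1\leq j\leq N).
\]
Take $c_0=Q(v_0)$ in the orthogonal case, and otherwise choose $c_0$ with $\bar c_0-c_0=\langle v_0,v_0\rangle$. Expanding the inner products gives all the assertions.
\end{proof}

\subsection{Adding a free parameter}

Let $m\geq1$ and $s=d+2m$. We write $s\times s$ matrices in blocks of sizes $m,d,m$. For $F\in\GL_d(\cO)$ and $\Gamma\in\Mat_m(\cO)$, put
\[
 H(F,\Gamma)=\begin{pmatrix}\Gamma&0&1\\0&F&0\\\delta&0&0\end{pmatrix},\qquad J(F)=H(F,0).
\]
Then $\det J(F)=(-\delta)^m\det F$. If $f$ is the first block row of $P$, then
\begin{equation}\label{eq:firstrow}
 P^*H(F,\Gamma)P=P^*J(F)P+f^*\Gamma f.
\end{equation}

Part (iii) of the next proposition is needed because a class of $\tG$ may split into several classes of $G$.

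\begin{proposition}\label{prop:stabilize}
For every $N\geq1$ there is $C$ with the following property. Let $b\in\tG$, and let $(U_0,\omega_0)$ be a Wall pair of size $d$ and series $F$ with $x(U_0,\omega_0)=ab$. Suppose that $n\geq C(d+m+e(a))$. For every $\Gamma\in t\Mat_m(\cO)$ and every coset $\theta\in\tG/G$, there is a Wall pair $(U,J(\omega_0))$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item its series is $H(F,\Gamma)+O(t^{N+1})$;
\item if $\xi\in K[t]^s$ has degree at most $N$ and $U\xi=0$, then the first block of $\xi$ is zero;
\item $a^{-1}x(U,J(\omega_0))=hbh^{-1}$ for some $h\in\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The trivial coset.} Apply Lemma~\ref{lem:shift} $m$ times, with $2N$ in place of $N$. Each time let $Y$ be spanned by $\im U_0$ and the vectors already chosen. We obtain $u,v\colon K^m\to V$ with totally singular images such that $u^*v=1$ and, for $0<|i|\leq2N$,
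\[
 (a^iu)^*u=(a^iv)^*v=(a^iu)^*v=0.
\]
Moreover, $a^iu$ and $a^iv$ are orthogonal to $U_0$ for $|i|\leq2N$. Write $\Gamma=\sum_j\Gamma_jt^j$, and put
\[
 w=v+\sum_{j=1}^Na^{-j}u\,\Gamma_j^*,\qquad U=(w,U_0,0).
\]
The image of $w$ is totally singular, and $(a^iw)^*w=\Gamma_i$ for $1\leq i\leq N$. So $(U,J(\omega_0))$ is a Wall pair satisfying (i). Applying $(a^iu)^*$ to $U\xi$, for $0\leq i\leq N$, returns the coefficient of $t^i$ in the first block of $\xi$. This proves (ii). The third block of $U$ is zero, so $x(U,J(\omega_0))=ab$, and (iii) holds with $h=1$.

\medskip\noindent
\emph{Changing the coset.} For $c\in K^\times$, let $\theta_c$ be the coset given by Wall pairs of odd size and determinant $c$. By Lemma~\ref{lem:wall}(d), every coset is a product of at most two cosets $\theta_c$. It thus suffices to deduce the proposition for $\theta_c\theta$ from the proposition for $\theta$ and all $N,\Gamma$.

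Put $k=N+1$ and
\[
 \kappa=c-\delta\bar ct^{2k+1},\qquad g=\frac{\delta t^k(1-t)}{\kappa},\qquad
 P_0=\begin{pmatrix}\kappa&t^k\\\delta t^{k+1}&0\end{pmatrix}.
\]
Using $\kappa^*=-\delta t^{-2k-1}\kappa$, one checks that
\begin{equation}\label{eq:loop}
 P_0^*\begin{pmatrix}g&1\\\delta&0\end{pmatrix}P_0=\begin{pmatrix}0&1\\\delta&g\end{pmatrix}.
\end{equation}
Let $z_1$ and $z_3$ be the first basis vectors of the first and third blocks. Let $P\in\GL_s(R)$ act as $P_0$ on $z_1,z_3$ and fix the other basis vectors. Its first block row is $f=(\hat\kappa,0,t^kE_{11})$, where $\hat\kappa=\diag(\kappa,1,\dots,1)$ and $E_{11}$ is a matrix unit. Put
\[
 \Gamma'=gE_{11}+(\hat\kappa^*)^{-1}\Gamma\hat\kappa^{-1}\in t\Mat_m(\cO).
\]
Both $t^k/\kappa$ and $(t^k/\kappa)^*$ are $O(t^k)$. Hence \eqref{eq:firstrow} and \eqref{eq:loop} give
\[
 P^*H(F,\Gamma')P=H(F,\Gamma)+O(t^k).
\]

Take a pair supplied by the proposition for $\theta$, $\Gamma'$ and $3N+3$, with series $H'$, and apply Lemma~\ref{lem:basis} with $P$. As $P$ has degree $2N+3$, the new pair satisfies (i). Suppose that it sends $\xi=(\xi_1,\xi_2,\xi_3)$, of degree at most $N$, to zero. Property (ii) of the old pair gives $\hat\kappa\xi_1+t^kE_{11}\xi_3=0$. Reducing modulo $t^k$ gives $\xi_1=0$, so (ii) holds.

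It remains to find the coset of the conjugating element $x_W$ in Lemma~\ref{lem:basis}. The module $W\cong\Lambda_+/P\Lambda_+$ has rank $\deg\det P=2k+1$. With $y=z_3-\bar ct^kz_1$, a basis is
\[
 t^iz_1\quad(0\leq i<k),\qquad t^iy\quad(0\leq i\leq k).
\]
Indeed, $t^kz_1=Pz_3$ and $\delta t^{k+1}y=Pz_1-cz_1$, so these vectors lie in $\Lambda_+\cap P\Lambda_-$. Since $z_1^*H'z_1=g+O(t^{2k+2})$, we have
\begin{align*}
 z_1^*H'z_1&=O(t^k),& z_1^*H'y&=1+O(t^k),\\
 y^*H'z_1&=\delta t+O(t^{k+1}),& y^*H'y&=-ct^{-k}+O(t^{k+1}).
\end{align*}
The bracket $[t^i\xi,t^j\zeta]$ is the coefficient of $t^{i-j}$ in $\xi^*H'\zeta$. So the only nonzero entries of the Gram matrix are
\[
 [t^iz_1,t^iy]=1,\quad[t^{i+1}y,t^iz_1]=\delta\quad(0\leq i<k),\qquad[y,t^ky]=-c.
\]
This is a monomial matrix of odd size and determinant $\pm c$, with a sign independent of $c$. Replacing $c$ by $-c$ if necessary gives $x_W\in\theta_c$, and proves (iii).
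\end{proof}

\section{Approximation in bounded degree}\label{sec:approx}

This section concerns only matrices of Laurent series. We keep the block sizes $m,d,m$, and assume that $d\leq km$ for a fixed integer $k\geq1$. All bounds are independent of $K$, $m$ and $d$.

\begin{proposition}\label{prop:approx}
There is $N=N(k)$ with the following property. Let $F\in\GL_d(\cO)$, and let $\omega\in\GL_s(K)$ satisfy $\det\omega=\det J(F(0))$. Then there are $\Gamma\in t\Mat_m(\cO)$ and $P\in\GL_s(R)$, with entries in $K[t]$ and degree at most $N$, such that
\[
 P^*H(F,\Gamma)P=\omega+O(t).
\]
Moreover, the first block row of $P$ is injective on $K^s$.
\end{proposition}

We prove this at the end of the section. Let $\cN$ be the group of block upper unitriangular matrices, and let $\cH(F)$ be the set of matrices over $K((t))$ of the form
\[
 \begin{pmatrix}0&0&1\\0&F&*\\\delta&*&*\end{pmatrix}.
\]
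For $P\in\cN$ over $R$ or $K(t)$, we have
\begin{equation}\label{eq:shear}
 P=\begin{pmatrix}1&\beta&\kappa\\0&1&\rho\\0&0&1\end{pmatrix},\qquad
 P^*J(F)P=\begin{pmatrix}0&0&1\\0&F&\beta^*+F\rho\\\delta&\delta\beta+\rho^*F&\kappa^*+\delta\kappa+\rho^*F\rho\end{pmatrix}\in\cH(F).
\end{equation}
The first lemma below will produce $\omega$ from an element of $\cH(F)$. The second shows that the single parameter $\Gamma$ suffices to approximate any element of $\cH(F)$.

\begin{lemma}\label{lem:factor}
For every $\gamma\in\SL_s(K)$ there are $g\in\SL_s(K[t])$ and a block upper triangular matrix $p$ over $K(t)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the diagonal blocks of $p$ are the scalars $\sigma,1,\sigma^{-1}$, where $\sigma\in\F_q[t]$ is monic of even degree and $\sigma(0)=1$;
\item $r=pg$ is regular at $0$ and $\infty$, with $r(0)=1$ and $r(\infty)=\gamma$.
\end{enumerate}
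The degrees of all numerators and denominators are bounded in terms of $k$.
\end{lemma}

\begin{proof}
Let $\tau$ be the identity matrix with an extra identity block in position $(3,1)$. We first show that $\gamma$ is a product of $O(k)$ elements of $\cN(K)\cup\{\tau\}$. If $\tau'\in\cN(K)$ has $-1$ in position $(1,3)$ and no other off-diagonal block, then $\tau'\tau\tau'$ has order dividing four and conjugates $\cN$ to the block lower unitriangular group $\cN^-$. It therefore suffices to use $\cN(K)$ and $\cN^-(K)$, and for this we may assume that $K$ is a field.

A nonscalar matrix of determinant one is a product of two unipotent matrices \cite{Sou86}, so $\gamma$ is a product of three. A unipotent Jordan block is conjugate to $(1+Y_1)(1+Y_2)$, where $Y_1$ and $Y_2$ carry its odd-numbered and even-numbered superdiagonal entries. Here $Y_1^2=Y_2^2=0$. Hence $\gamma$ is a product of $O(k)$ matrices $1+Y$ with $Y^2=0$ and $\rank Y\leq m$.

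For such $Y$, choose an $m$-dimensional subspace $A$ with $\im Y\subseteq A\subseteq\ker Y$, and a common complement $B$ of $A$ and the first block. An element of $\cN$ moves $B$ to the sum of the last two blocks. An element of $\cN^-$ then moves the image of $A$ to the first block. This conjugates $1+Y$ into $\cN$, and proves the claim.

We now use induction on the length of the product, starting from $p=g=1$. Suppose that $p,g$ work for $\gamma$. For $\nu\gamma$ with $\nu\in\cN(K)$, replace $p$ by $\bigl(1+\frac{t}{1+t}(\nu-1)\bigr)p$. For $\tau\gamma$, let $\pi_0\in\F_q[t]$ be a monic common denominator of $p$ and $p^{-1}$, and put $\pi=(t\pi_0)^2$. Define
\[
 p_1=\begin{pmatrix}1+\pi&0&\pi\\0&1&0\\0&0&(1+\pi)^{-1}\end{pmatrix},\qquad
 g_1=\begin{pmatrix}1-\pi&0&-\pi\\0&1&0\\\pi&0&1+\pi\end{pmatrix}.
\]
Then $p_1g_1=1+\frac{\pi}{1+\pi}(\tau-1)$ equals $1$ at $0$ and $\tau$ at $\infty$. As $g_1\equiv1\pmod\pi$, the matrix $p^{-1}g_1p$ lies in $\SL_s(K[t])$. So
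\[
 (p_1g_1)(pg)=(p_1p)\cdot(p^{-1}g_1p\,g)
\]
is a factorization for $\tau\gamma$. The degrees stay bounded because there are $O(k)$ steps.
\end{proof}

\begin{lemma}\label{lem:free}
Let $L\geq1$, let $F\in\GL_d(\cO)$, and let $X\in\cH(F)$ satisfy $X=O(t^{-L})$. There are $\Gamma\in t\Mat_m(\cO)$ and $P_1\in\cN(R)$, with the degree of $P_1$ bounded in terms of $k$ and $L$, such that
\[
 P_1^*H(F,\Gamma)P_1=X+O(t^{L+1}).
\]
The first block row of $P_1$ annihilates no nonzero vector in $R^s$ of degree at most $L$.
\end{lemma}

\begin{proof}
Put $\ell=2L+1$. Split the $d$ middle coordinates into $k$ groups of sizes $m_j\leq m$, and take the last $m$ coordinates as group $k+1$. Let $\iota_j$ consist of the first $m_j$ columns of the $m\times m$ identity matrix, with $\iota_{k+1}=1$. Define the $m\times(d+m)$ matrix
\[
 \phi=(\beta_0,\kappa_0)=\bigl(t^{-\ell}\iota_1,\dots,t^{-k\ell}\iota_k,\ t^{-(k+1)\ell}\iota_{k+1}\bigr).
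\]
Because the exponents are widely spaced, it has two properties.
\begin{enumerate}[label=(\alph*)]
\item $\phi\xi\neq0$ for every nonzero $\xi\in R^{d+m}$ of degree at most $L$.
\item If $Y=(Y_1,\dots,Y_{k+1})$ has degree at most $L$ and $\psi=\sum_jt^{j\ell}Y_j\iota_j^*$, then $\psi\phi-Y$ has no exponents in $[-L,L]$.
\end{enumerate}
Let $M$ be a large integer. Below, $C$ denotes constants depending only on $k$ and $L$, and not on $M$.

\medskip\noindent
\emph{A large shear with a bounded effect.} Write $\{Y\}$ for the part of a Laurent series with negative exponents, so that $\{Y\}^*=O(t)$. Define $P\in\cN(R)$ as in \eqref{eq:shear} by
\[
 \beta=t^{-M}\beta_0,\qquad\rho^*=-\delta\{\beta F^{-1}\},\qquad
 \kappa=t^{-M}\kappa_0-\bigl(\delta t^{-M}\kappa_0+\{\rho^*F\rho\}\bigr)^*.
\]
Then $\beta^*$ and $\rho$ are $O(t)$, and \eqref{eq:shear} shows that $X'=P^*J(F)P$ has entries in $\cO$. Since $\rho^*F\rho=O(t^{-M-k\ell})$, we have
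\[
 \kappa^*=-\delta t^{-M-(k+1)\ell}(1+O(t)).
\]
Thus $\kappa^*$ is invertible over $K((t))$, and the first block row $f=(1,\beta,\kappa)$ satisfies
\begin{equation}\label{eq:direction}
 t^Mf=(0,\phi)+O(t^M),\qquad f^*(\kappa^*)^{-1}=(0,0,1)^*+O(t^M).
\end{equation}

\medskip\noindent
\emph{The choice of $\Gamma$.} Choose $\beta_1$ of degree at most $L$ with $X'_{23}+\beta_1^*=X_{23}+O(t^{L+1})$. By (b), there is $\psi$ of degree at most $C$ with
\[
 \psi\phi=\bigl(X_{32}-X'_{32}-\delta\beta_1,\ X_{33}-X'_{33}\bigr)+(A,B)+O(t^{L+1}),
\]
where $A$ and $B$ have degree at most $C$ and involve only exponents below $-L$. Put $\Gamma=t^M(\kappa^*)^{-1}\psi$, which is $O(t)$ for large $M$. By \eqref{eq:firstrow} and \eqref{eq:direction},
\[
 P^*H(F,\Gamma)P=X''+O(t^{M-C}),
\]
where $X''\in\cH(F)$ is obtained from $X'$ by adding $\psi\phi$ to the blocks $(3,2)$ and $(3,3)$.

\medskip\noindent
\emph{A bounded correction.} Let $P'\in\cN(R)$ have the blocks $\beta'=\beta_1-\delta A$, $\rho'=0$ and $\kappa'=-\delta B$. Passing from $X''$ to $P'^*X''P'$ adds $\beta'^*$, $\delta\beta'$ and $\kappa'^*+\delta\kappa'$ to the blocks $(2,3)$, $(3,2)$ and $(3,3)$, respectively. As $A^*$ and $B^*$ are $O(t^{L+1})$, this gives
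\[
 P'^*X''P'=X+O(t^{L+1}).
\]
The degree of $P'$ is at most $C$. So $P_1=PP'$ gives the required approximation once $M$ is large in terms of $k$ and $L$.

The first block row of $P_1$ is $(1,t^{-M}\phi+O(t^{-C}))$. Suppose that it annihilates a vector $(\xi_1,\xi')$ of degree at most $L$. Then $\phi\xi'=O(t^{M-C})$, while the exponents of $\phi\xi'$ are at most $L$. For large $M$ we get $\phi\xi'=0$. Hence $\xi'=0$ by (a), and then $\xi_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Define $\gamma\in\SL_s(K)$ by $\gamma^*J(F(0))=\omega$, and take $r=pg$ and $\sigma$ from Lemma~\ref{lem:factor}. Write $D(y)=\diag(y,1,y^{-1})$ in block form. Put $j=\frac12\deg\sigma$ and $\sigma_0=t^{-j}\sigma$. Since $\sigma$ is monic and $\sigma(0)=1$, we have $\sigma_0/\sigma_0^*=1+O(t)$. Set
\[
 P_2=D(t^j)g\in\GL_s(R),\qquad\nu=D(\sigma_0)^{-1}pD(t^{-j})\in\cN(K(t)),\qquad X=\nu^*J(F)\nu.
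\]
By \eqref{eq:shear}, $X\in\cH(F)$. Also $\nu P_2=D(\sigma_0)^{-1}r$, where $r=1+O(t)$ and $r^*=\gamma^*+O(t)$. Therefore
\[
 P_2^*XP_2=r^*\begin{pmatrix}0&0&\sigma_0/\sigma_0^*\\0&F&0\\\delta\sigma_0^*/\sigma_0&0&0\end{pmatrix}r=\omega+O(t).
\]
Choose $L=L(k)$ such that $X=O(t^{-L})$ and $P_2$ has degree at most $L/2$. Let $\Gamma$ and $P_1$ be given by Lemma~\ref{lem:free}. Then
\[
 (P_1P_2)^*H(F,\Gamma)(P_1P_2)=\omega+O(t),
\]
and the first block row of $P_1P_2$ is injective on $K^s$. Multiplying $P_1P_2$ by a bounded power of $t$ puts its entries in $K[t]$ and preserves both properties.
\end{proof}

\section{Arbitrary large classes}

We now combine Sections~\ref{sec:series} and~\ref{sec:approx} to cover targets of small support.

\begin{proposition}\label{prop:small}
For every $k\geq1$ there is $\alpha>0$ with the following property. Let $a,b\in\tG$, and let $(U_0,\omega_0)$ be a Wall pair of size $d$ with $x(U_0,\omega_0)=ab$. Suppose that
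\[
 m\geq1,\qquad d\leq km,\qquad s=d+2m\leq\alpha n,\qquad e(a)\leq\alpha n.
\]
If $(U_1,\omega)$ is an injective Wall pair of size $s$ and $(-\delta)^m\det\omega/\det\omega_0$ is a norm, then $x(U_1,\omega)\in a^Gb^G$.
\end{proposition}

\begin{proof}
After rescaling a basis vector, we may assume that $\det\omega=\det J(\omega_0)$. Let $F$ be the series of $(U_0,\omega_0)$, and take $N$, $\Gamma$ and $P$ from Proposition~\ref{prop:approx}. Choose $\alpha\leq1/3$ so small that Proposition~\ref{prop:stabilize} applies for this $N$.

Every pair $(U,J(\omega_0))$ supplied by that proposition has a series $H'=H(F,\Gamma)+O(t^{N+1})$. As $P^*=O(t^{-N})$, we get $P^*H'P=\omega+O(t)$. So Lemma~\ref{lem:basis} yields a Wall pair $(U',\omega)$ and a conjugating element $h'$. The coset $h'G$ is the same for all these pairs. Choose the pair for which $\theta=(h'G)^{-1}$. Then
\[
 x(U',\omega)=a\cdot(h'h)b(h'h)^{-1}\in a\,b^G.
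\]
If $U'\xi=0$ with $\xi\in K^s$, then Proposition~\ref{prop:stabilize}(ii) shows that the first block of $P\xi$ is zero, and so $\xi=0$. Thus $U'$ is injective. By Lemma~\ref{lem:wall}(c), $x(U_1,\omega)$ is conjugate in $G$ to $x(U',\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\lceil3/\eta\rceil+2$, and let $\alpha\leq1/3$ be given by Proposition~\ref{prop:small}. Choose $\epsilon$ so that Lemma~\ref{lem:eigenspace} applies, and so that Theorem~\ref{thm:characters}(b) holds with $\beta=\sigma\alpha/4$.

Suppose first that $\supp(x)\geq\alpha n$. For $a\in S$ and $b\in T$, Theorem~\ref{thm:characters} gives
\[
 \sum_{\chi\neq1}\frac{|\chi(a)\chi(b)\chi(x^{-1})|}{\chi(1)}\leq\sum_{\chi\neq1}\chi(1)^{-\sigma\alpha/2}<1
\]
when $n$ is large. By the Frobenius formula, $x\in ST$.

Otherwise write $x=\lambda y$, with $\lambda\in Z$ and $s=\rank(y-1)<\alpha n$. Let $(U_1,\omega)$ be an injective Wall pair for $y$. Choose $a\in\lambda^{-1}S$ and $b\in T$ with $\rank(ab-1)=d_\lambda$, and an injective pair for $ab$. Then $e(a)\leq\alpha n$ and $ab\in yG$. The hypothesis says that
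\[
 j:=s-d_\lambda\geq\lfloor\eta d_\lambda\rfloor+c_G.
\]

If $G$ is not orthogonal, then $(0,c)$ is a Wall pair of size one for the identity, for every $c\in\F_q^\times$. We may add $i$ such summands to the pair for $ab$. Call the result $(U_0,\omega_0)$, of size $d=d_\lambda+i$. We choose $i\equiv j\pmod2$ as follows, and put $m=(j-i)/2$.
\begin{itemize}
\item If $G$ is orthogonal, take $i=0$. By Lemma~\ref{lem:wall}(d), $j$ is even and $\det\omega/\det\omega_0$ is a norm. Here $-\delta=1$.
\item If $G$ is symplectic and $q$ is odd, take $i\in\{1,2\}$, and choose the constants $c$ so that $\det\omega=(-1)^m\det\omega_0$.
\item In the remaining cases take $i\in\{0,1\}$. All elements of $\F_q^\times$ are norms, and $\det\omega/\det\omega_0\in\F_q^\times$ by Lemma~\ref{lem:wall}(d) in the linear and unitary cases.
\end{itemize}
In every case $m\geq1$, and the determinant condition of Proposition~\ref{prop:small} holds. Moreover $2m\geq\lfloor\eta d_\lambda\rfloor$, so
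\[
 d\leq\frac{2m+1}{\eta}+2\leq km.
\]
Hence $y\in a^Gb^G=\lambda^{-1}ST$.
\end{proof}

For $n$ large, an $\epsilon$-large class of $\bG$ is the image of a $2\epsilon$-large class of $G$. In the next two proofs we use Theorem~\ref{thm:main} with $\eta=1/3$, and write $S,T$ for such lifts.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Only sufficiency needs proof. Elements of support at least $n/2$ are covered by Theorem~\ref{thm:main}. So let $x=\lambda y\in G$, with $\lambda\in Z$ and $3\leq s=\rank(y-1)<n/2$.

By Lemma~\ref{lem:wall}(c) and (d), there is $y_0\in yG$ with $r=\rank(y_0-1)\in\{1,2\}$ and $r\leq s-2$. Take $r\equiv s\pmod2$ in the orthogonal case, and $r=1$ otherwise. By hypothesis, $\mu\lambda y_0\in ST$ for some $\mu\in G\cap Z$. Thus $d_{\mu\lambda}\leq r$, and $\lfloor\frac43d_{\mu\lambda}\rfloor\leq r$. Theorem~\ref{thm:main} gives $\mu x\in ST$, unless $c_G=s=3$.

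In that case let $\omega$ be the Wall matrix of $y$, and choose $y_0$ with Wall matrix $(-\det\omega)$. Proposition~\ref{prop:small} with $d=m=1$ again gives $\mu x\in ST$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:difference}\textup{(a)}]
We have $d_1(S,S^{-1})=0$. As $Z\leq G$, an element of $\bG$ of support $s<n/2$ has a lift $x\in G$ with $\rank(x-1)=s$. Theorem~\ref{thm:main} covers it when $s\geq c_G$, and covers all elements of support at least $n/2$. In the orthogonal case $s$ is even by Lemma~\ref{lem:wall}(d). The only remaining element is then the identity, which lies in $SS^{-1}$.
\end{proof}

\section{Failure of covering}

We first prove Theorem~\ref{thm:difference}(b). For even $e\leq n/2$, write $V=V_1\perp V_2$ with $V_1$ hyperbolic of dimension $e$. Let $S_e$ be the class of $1\perp u$, where $u$ is regular unipotent in the classical group on $V_2$. The centralizer of $u$ in that group has order $q^{O(n)}$. So
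\begin{equation}\label{eq:size}
 \frac{\log|S_e|}{\log|G|}\geq\Bigl(1-\frac en\Bigr)^2-O(1/n),
\end{equation}
and the same bound holds for the image in $\bG$. If $a_1,a_2\in S_e$ and $1\neq\mu\in Z$, then $1-\mu a_2$ is invertible. Hence $a_1-\mu a_2$ is injective on the fixed space of $a_1$, and
\begin{equation}\label{eq:far}
 d_\mu(S_e,S_e^{-1})\geq e\qquad(1\neq\mu\in Z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:difference}\textup{(b)}]
Take $e=2\lfloor\epsilon n/10\rfloor$. By \eqref{eq:size}, the image of $S_e$ is $\epsilon$-large. Fix $\lambda\in Z\setminus G$. By Lemma~\ref{lem:wall}, there is $y\in\lambda^{-1}G$ with $\rank(y-1)\in\{e-2,e-1\}$. Every lift of the image of $\lambda y$ has the form $\mu y$ with $\mu\neq1$. By \eqref{eq:far}, none of these lies in $S_eS_e^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Put $p=(t-1)^k$, and write $C(p)$ for its companion matrix. Let $S$ and $T^{-1}$ be the classes of $C(p+t)^{\oplus d}$ and $C(p)^{\oplus d}$ in $\SL_n(q)$. Their centralizer algebras have dimension $kd^2=n^2/k$, which gives the size bound. The two companion matrices differ in one entry, so $d_1(S,T)\leq d$.

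Let $x=BA^{-1}$, with $B\in S$ and $A\in T^{-1}$, and suppose that $(k-1)\rank(x-1)<n$. Then there is $v\neq0$ such that $Av,\dots,A^{k-1}v\in\ker(x-1)$. It follows that $B^iv=A^iv$ for $i<k$, and $B^kv=xA^kv$. Therefore
\[
 0=(p(B)+B)v=p(A)v+(x-1)A^kv+Av=(x-1)A^kv+Av.
\]
So $Av$ is a nonzero vector in $\im(x-1)\cap\ker(x-1)$, and $x$ is not semisimple.
\end{proof}

The symplectic obstruction is a discriminant.

\begin{lemma}\label{lem:symplectic}
Let $q$ be odd, and let $a,a'$ be conjugate unipotent elements of $\Sp_n(q)$. Suppose that $a'=x(U,\omega)a$ for a Wall pair of size two with $\omega\neq\omega^*$. Then $-\det\omega$ is a square.
\end{lemma}

\begin{proof}
We use induction on $n$. As $U^*U=\omega-\omega^*\neq0$, the image of $U$ is a nondegenerate plane. Put $E=\ker(a-1)\neq0$, so that $E^\perp=\im(a-1)$.

If $\im U\subseteq E^\perp$, then $a'$ fixes $E$ pointwise, and comparing dimensions gives $\ker(a'-1)=E$. So $a$ and $a'$ induce conjugate elements on $E^\perp/(E\cap E^\perp)$. The pair $(U,\omega)$ descends to this smaller space, and we are done by induction.

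Otherwise, let $(U_1,\omega_1)$ be an injective pair for $a$, of size $r$. Lemma~\ref{lem:wall}(a) gives a pair $(U_2,\omega_2)$ for $a'$ of size $r+2$, with $\det\omega_2=\det\omega\det\omega_1$ and $\dim\ker U_2\leq1$. Since $\rank(a'-1)=r$, this kernel is spanned by a vector $\xi\neq0$. Note that $\omega_2\xi=\omega_2^*\xi$. If $\xi^*\omega_2\xi\neq0$, splitting off $\xi$ leaves an injective pair of size $r+1$ for $a'$, which is impossible. So in a suitable basis beginning with $\xi$,
\[
 U_2=(0,U',u),\qquad\omega_2=\begin{pmatrix}0&0&1\\0&\omega'&*\\1&*&*\end{pmatrix}.
\]
Inverting $\omega_2$ shows that $(U',\omega')$ is an injective pair for $a'$. As $a$ and $a'$ are conjugate, $\det\omega'$ and $\det\omega_1$ agree modulo squares. Hence $\det\omega\det\omega_1$ and $-\det\omega_1$ agree modulo squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Let $\nu\in\F_q$ be a nonsquare, and let $x$ come from an injective pair with $\omega=\left(\begin{smallmatrix}1&1\\0&-\nu\end{smallmatrix}\right)$. Then $x$ has support two. Lemma~\ref{lem:symplectic} gives $x\notin S_4S_4^{-1}$, and \eqref{eq:far} gives $-x\notin S_4S_4^{-1}$. By \eqref{eq:size}, the image of $S_4$ in $\PSp_n(q)$ is $\epsilon$-large when $n$ is large.
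\end{proof}

\begin{thebibliography}{KLMS26}
\small

\bibitem[FG12]{FG12}
J.~Fulman and R.~Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \emph{Trans. Amer. Math. Soc.} 364 (2012), 3023--3070.

\bibitem[GPSS13]{GPSS13}
N.~Gill, L.~Pyber, I.~Short and E.~Szab\'o, On the product decomposition conjecture for finite simple groups, \emph{Groups Geom. Dyn.} 7 (2013), 867--882.

\bibitem[GLT24]{GLT24}
R.~M.~Guralnick, M.~Larsen and P.~H.~Tiep, Character levels and character bounds for finite classical groups, \emph{Invent. Math.} 235 (2024), 151--210.

\bibitem[KLMS26]{KLMS26}
N.~Keller, N.~Lifshitz, A.~Marmor and O.~Sheinfeld, The robust Thompson's conjecture for alternating groups, arXiv:2609.31453.

\bibitem[Kou]{Kou}
E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

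\bibitem[LTT23]{LTT23}
M.~Larsen, J.~Taylor and P.~H.~Tiep, Character bounds for regular semisimple elements and asymptotic results on Thompson's conjecture, \emph{Math. Z.} 303 (2023).

\bibitem[LT24]{LT24}
M.~Larsen and P.~H.~Tiep, Uniform character bounds for finite classical groups, \emph{Ann. of Math.} 200 (2024), 1--70.

\bibitem[LT25]{LT25}
M.~Larsen and P.~H.~Tiep, Character estimates for finite classical groups and the asymptotic Thompson conjecture, arXiv:2403.09047.

\bibitem[Lev94]{Lev94}
A.~Lev, Products of cyclic similarity classes in the groups $\GL_n(F)$, \emph{Linear Algebra Appl.} 202 (1994), 235--266.

\bibitem[LWZ26]{LWZ26}
J.~Liao, L.~Wang and J.~Zhang, Thompson's conjecture for finite simple groups of Lie type over small fields, arXiv:2608.17891.

\bibitem[LN97]{LN97}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem[LS05]{LS05}
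M.~W.~Liebeck and A.~Shalev, Character degrees and random walks in finite groups of Lie type, \emph{Proc. London Math. Soc.} 90 (2005), 61--86.

\bibitem[Sha09]{Sha09}
A.~Shalev, Word maps, conjugacy classes, and a noncommutative Waring-type theorem, \emph{Ann. of Math.} 170 (2009), 1383--1416.

\bibitem[She26]{She26}
O.~Sheinfeld, On Shalev's quantitative version of Thompson's conjecture, arXiv:2609.22004.

\bibitem[Sil88]{Sil88}
F.~C.~Silva, The rank of the difference of matrices with prescribed similarity classes, \emph{Linear Multilinear Algebra} 24 (1988), 51--58.

\bibitem[Sou86]{Sou86}
A.~R.~Sourour, A factorization theorem for matrices, \emph{Linear Multilinear Algebra} 19 (1986), 141--147.

\bibitem[Tay92]{Tay92}
D.~E.~Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\bibitem[Tro73]{Tro73}
H.~F.~Trotter, On $S$-equivalence of Seifert matrices, \emph{Invent. Math.} 20 (1973), 173--207.

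\bibitem[Wal59]{Wal59}
G.~E.~Wall, The structure of a unitary factor group, \emph{Publ. Math. IH\'ES} 1 (1959), 7--23.

\bibitem[Wal63]{Wal63}
G.~E.~Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963), 1--62.

\bibitem[Zab91]{Zab91}
I.~Zaballa, Pole assignment and additive perturbations of fixed rank, \emph{SIAM J. Matrix Anal. Appl.} 12 (1991), 16--23.

\end{thebibliography}
\end{document}
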